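\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{main}{Main Theorem (ZFC)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{axioms}[thm]{Axioms}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\K}{\mathbf{K}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ind}[4]{#1\mathrel{\downarrow_{#2}^{#4}}#3}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ID}{\operatorname{ID}}

\title{Nonsmoothness in the Primal Framework:\\ Many Models without Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A class of models is smooth if any two models that bound the same increasing
chain can be amalgamated over it. This property carries a back and forth
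argument through its limit stages, and so makes a homogeneous-universal model
unique. One expects a class without it to have as many models as possible.
Shelah \cite{Sh300} proved theorems of this kind for classes with free
amalgamation in which the limit of a chain is its union. Baldwin and Shelah
\cite{BS1,BS2} passed to \emph{adequate} classes, where the union is replaced by
a `canonically prime' model.

Their theorem is as follows; all terms are defined below. Let $\K$ be adequate,
$(<\lambda,<\lambda)$-bounded and $(<\lambda,\lambda)$-closed, where $\lambda$ is
$\K$-inaccessible. Suppose $\kappa^+<\lambda$ and $\K$ is not
$(<\lambda,\kappa)$-smooth. Then $\K$ has $2^\lambda$ models of power $\lambda$,
provided three more conditions are met \cite[8.3 and 8.10]{BS2}.
\begin{enumerate}
\item $\lambda$ is the successor of a regular cardinal.
\item The double chain axioms DC1 and DC2 hold.
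\item Either canonically prime models are unaffected by passing to a cofinal
subchain (Axiom Ch5), or $\K$ has a closure property for chains of some
cofinality $\theta$ with $\theta^+<\lambda$.
\end{enumerate}
The first condition supplies a partial square sequence. Under Ch5 the argument
also reaches $\lambda=\mu^+$ with $\mu^\kappa=\mu$. For other cardinals they
go beyond ZFC, and even under $V=L$ they exclude weakly compact cardinals. The
sequel \cite{BS3} dispenses with canonically prime models. In return it assumes
a winning strategy in a game, and a square sequence with a built-in diamond. That
principle implies $\lambda^{<\lambda}=\lambda$.

We show that conditions 1 and 3 can both be deleted. We also show that a
hypothesis of the third kind can be used instead of DC1, where previously it was
needed in addition to DC1.

\begin{main}
Let $\K$ be adequate, and let $\lambda$ be a regular $\K$-inaccessible cardinal
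such that $\K$ is $(<\lambda,<\lambda)$-bounded and $(<\lambda,\lambda)$-closed.
Let $\kappa$ be the least regular cardinal for which $\K$ is not
$(<\lambda,\kappa)$-smooth. Assume $\kappa^+<\lambda$ and
$\mathrm{DC2}(<\kappa)$. Then $\K$ has $2^\lambda$ nonisomorphic models of power
$\lambda$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mathrm{DC1}(\kappa)$ holds;
\item[(b)] $\mathrm{DC3}(<\kappa)$ and $\mathrm{Ch5}(\kappa)$ hold;
\item[(c)] $\mathrm{DC3}(<\kappa)$ holds, and there is a regular $\theta>\kappa$
with $\theta^+<\lambda$ such that $\K$ is $(<\lambda,\sigma)$-closed for all
regular $\sigma\in[\theta,\lambda]$.
\end{enumerate}
\end{main}

Case (a) contains both of the cited ZFC theorems, with the cardinality
conventions that their proofs use (see \ref{inacc} and \ref{dc}). It applies at
successors of singular cardinals and at inaccessible cardinals, weakly compact or
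not. If independence has local character, the models can be taken pairwise
nonembeddable. When $\kappa=\omega$, the axioms $\mathrm{DC2}(<\kappa)$ and
$\mathrm{DC3}(<\kappa)$ are vacuous. So in that case (b) and (c) need no double
chain axiom at all.

Here is the idea of (a). An isomorphism between the unions of two long chains need
not send any member of one chain to a member of the other. Condition 3 served to
compare canonically prime models in spite of this. Club guessing gives only the
weaker information that the image of one chain passes \emph{between} prescribed
members of the other. We arrange that a fixed counterexample to smoothness is
freely embedded in every chain that passes between those members. It then shows
that a single bound is noncanonical for all these chains at once.

The use of a game, the free transport of a counterexample through a play, and the
use of a club guessing ideal all come from \cite{BS2}. The set theory is adapted
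from \cite{Sh420,Shg}. What is new is the stronger kind of win just described, a
construction that exploits it without coherent club sequences, and a strategy that
transports two counterexamples together.

Sections \ref{s:ad} and \ref{s:bd} fix the framework, and Section \ref{s:lad}
builds the ladder systems. Section \ref{s:game} contains the strategies and
answers Question 1 of \cite{BS2}. The Main Theorem is proved in Section
\ref{s:code}. Section \ref{s:sharp} shows that boundedness cannot simply be
dropped. In Section \ref{s:hom} we count homogeneous-universal models, and Section
\ref{s:prob} lists what remains open.

\section{Adequate classes}\label{s:ad}

Throughout, $\K$ is an adequate class in the sense of \cite{BS2}. It is a class of
structures, called models, in a vocabulary $\tau$. It carries a submodel relation
$\le$, a relation of free amalgamation, and a relation `canonically prime over a
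chain'. All of these are invariant under isomorphism. An \emph{embedding} is an
isomorphism onto a $\le$-submodel. We write $\ind{M_1}{M_0}{M_2}{M_3}$ when $M_1$
and $M_2$ are freely amalgamated over $M_0$ inside $M_3$. This section lists all
the properties we use.

\begin{axioms}[\cite{BS1}]\mbox{}
\begin{description}
\item[Submodels.] The relation $\le$ is a partial order that implies
substructure. If $M_0\subseteq M_1$ and $M_0,M_1\le N$, then $M_0\le M_1$.
\item[Free amalgams.] The relation $\ind{M_1}{M_0}{M_2}{M_3}$ is symmetric in
$M_1,M_2$. It implies $M_0\le M_1\le M_3$, $M_0\le M_2\le M_3$ and
$M_1\cap M_2=M_0$.
\item[Existence.] If $M_0\le M_1,M_2$, there are $M_3\ge M_1$ and an embedding
$g:M_2\to M_3$ over $M_0$ with $\ind{M_1}{M_0}{g(M_2)}{M_3}$.
\item[Monotonicity.] The relation $\ind{M_1}{M_0}{M_2}{M_3}$ persists if $M_2$ is
replaced by $M_2'$ with $M_0\le M_2'\le M_2$. It also persists if $M_3$ is
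replaced by an extension, or by a submodel containing $M_1\cup M_2$.
\item[Prime models.] If $\ind{M_1}{M_0}{M_2}{M_3}$, then some $L\le M_3$
containing $M_1\cup M_2$ is \emph{prime} over $M_1\cup M_2$. This means that
every isomorphism of $(M_0,M_1,M_2)$ onto a triple that is free inside some $M_3'$
extends to an embedding of $L$ into $M_3'$.
\item[Base extension.] If $\ind{M_1}{M_0}{M_4}{M}$, $M_0\le M_2\le M_4$, and
$L\le M$ is prime over $M_1\cup M_2$, then $\ind{L}{M_2}{M_4}{M}$.
\item[Transitivity.] If $\ind{M_1}{M_0}{M_2}{M_3}$ and
$\ind{M_3}{M_2}{M_4}{M_5}$, then $\ind{M_1}{M_0}{M_4}{M_5}$. (This is a theorem of
\cite[Section II.2]{BS1}.)
\end{description}
\end{axioms}

\begin{defn}
A \emph{chain} is a sequence $\un M=\langle M_i:i<\delta\rangle$ with $M_i\le M_j$
for $i<j$. A \emph{bound} of $\un M$ is a model $B$ with $M_i\le B$ for all $i$.
Two bounds are \emph{compatible} if they have embeddings into a common model that
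agree on $\bigcup_iM_i$.

For a chain of limit length, a bound is \emph{canonical} if it is compatible with
a canonically prime model over the chain. The chain $\un M$ is \emph{essentially
continuous} if $M_j$ is a canonical bound of $\un M|j$ for each limit $j<\delta$.
\end{defn}

By amalgamation, compatibility is an equivalence relation, and all bounds of an
eventually constant chain are compatible. A bound is compatible with each of its
extensions. Passing to a cofinal subchain changes neither the bounds nor their
compatibility. It may, however, change which bounds are canonical.

\begin{axioms}[Ch1$'$, Ch2$'$ and Ch4, as applied in \cite{BS2}]
Over an essentially continuous chain of limit length, the canonical bounds form
exactly one compatibility class. A canonically prime model embeds over the chain
into each of them.
\end{axioms}

\section{Bounds for chains}\label{s:bd}

From now on $\lambda$ is regular and uncountable. A model is \emph{small} if its
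cardinality is less than $\lambda$. A chain is small if its members are small and
its length is less than $\lambda$.

\begin{defn}\label{inacc}
The cardinal $\lambda$ is \emph{$\K$-inaccessible} if
\begin{enumerate}
\item in the existence axiom, $M_3$ can be taken small when $M_1,M_2$ are small;
\item every bound of a small chain is compatible with a small bound.
\end{enumerate}
\end{defn}

The wording of the second clause in \cite{BS2} asks only for some small bound. The
constructions there need a small bound in a prescribed compatibility class, and we
have made this explicit. Both clauses follow from the
\emph{$(<\lambda)$-L\"owenheim--Skolem property}: every subset of a model of size
less than $\lambda$ lies in a small submodel. We assume throughout that $\lambda$
is $\K$-inaccessible.

\begin{defn}
Let $\sigma\le\lambda$ be regular.
\begin{enumerate}
\item $\K$ is \emph{$(<\lambda,\sigma)$-smooth} if, for each chain of small models
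of cofinality $\sigma$, any two bounds are compatible. It is \emph{smooth below
$\kappa$} if this holds for all regular $\sigma<\kappa$.
\item $\K$ is \emph{$(<\lambda,\sigma)$-closed} if the union of each such chain is
a model and bounds the chain.
\item $\K$ is \emph{$(<\lambda,<\lambda)$-bounded} if every small chain has a
bound.
\end{enumerate}
\end{defn}

\begin{example}
The following class is a useful picture. A model is a tree with $\omega$ levels,
together with exactly one top for each infinite branch. Each top is red or blue.
Submodels are downward closed substructures, and two submodels are free over their
intersection. The canonically prime model over a chain adds the missing tops to
the union and colours them blue. Every chain is bounded, and the class is closed
under chains of uncountable cofinality. It is not smooth at $\omega$, since a
missing top could equally be coloured red.
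\end{example}

\begin{lemm}\label{short}
Let $\kappa<\lambda$ be regular and let $\K$ be smooth below $\kappa$.
\begin{enumerate}
\item Every small chain of limit length at most $\kappa$ is essentially
continuous, and so has a small canonical bound.
\item Let $A$ be small and $|T|<\lambda$. For $t\in T$, let $\un P^t$ be a chain
of nonzero length less than $\kappa$ that is bounded both by $A$ and by a small
model $B_t$. Then there is a small $A'\ge A$ into which each $B_t$ embeds over
$\un P^t$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Use induction on the length. If $j$ is a limit ordinal below the length, then
$\un M|j$ has a canonical bound. Since $\cf(j)<\kappa$, the bound $M_j$ is
compatible with it.

(2) First consider a single $t$. Some model embeds over $\un P^t$ into both $A$
and $B_t$. If $\un P^t$ has a last member, use that. Otherwise both bounds are
canonical, by (1) and smoothness, so a canonically prime model will do. Amalgamate
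$A$ and $B_t$ over this model, keeping the result small.

In general, enumerate $T$ in order type $|T|$ and repeat this step. At limit
stages take a small canonical bound. One exists because the chain built so far is
essentially continuous by construction.
\end{proof}

\section{A substitute for $\Box$}\label{s:lad}

Write $S^\lambda_\kappa$ for the set of ordinals below $\lambda$ of cofinality
$\kappa$.

\begin{defn}
A \emph{ladder system} on $S\subseteq S^\lambda_\kappa$ is a sequence
$\un C=\langle C_\delta:\delta\in S\rangle$, where $C_\delta$ is a cofinal subset
of $\delta$ of order type $\kappa$. The ladders need not be closed. The system is
\emph{thin} if for each $\alpha<\lambda$
\[
|\{C_\delta\cap\alpha:\delta\in S,\ \alpha\in C_\delta\}|<\lambda .
\]
The ideal $\ID(\un C)$ consists of the sets $W\subseteq S$ for which some club of
$\lambda$ contains no $C_\delta$ with $\delta\in W$.
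\end{defn}

\begin{fact}[Shelah {\cite[\S1]{Sh420}}]\label{approach}
If $\kappa$ and $\lambda$ are regular and $\kappa^+<\lambda$, there is a ladder
system $\langle A_\delta:\delta\in S^*\rangle$ on a stationary
$S^*\subseteq S^\lambda_\kappa$ such that
$A_\delta\cap\alpha=A_{\delta'}\cap\alpha$ whenever
$\alpha\in A_\delta\cap A_{\delta'}$.
\end{fact}

This is the theorem that $S^\lambda_\kappa$ has a stationary subset in
$I[\lambda]$. The $A_\delta$ are the sets of nonaccumulation points of the clubs
given by \cite[Claim 1.2]{Sh420}. Thin club guessing sequences are also obtained
in that paper. We need a version with $\lambda$ disjoint guessing sets and with
ladder points of large cofinality. We prove it by the method of
\cite[Chapter III]{Shg}.

\begin{lemm}\label{ladders}
Let $\kappa,\theta$ be regular with $\kappa^+,\theta^+<\lambda$, and let $S'$ be a
stationary subset of $S^*$. There are pairwise disjoint sets $S_\xi\subseteq S'$
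$(\xi<\lambda)$ and a thin ladder system $\un C$ on their union such that no
$S_\xi$ is in $\ID(\un C)$, and every point of every ladder is a limit ordinal of
cofinality at least $\theta$.
\end{lemm}

\begin{proof}
In this proof all clubs consist of $0$ and limit ordinals, and contain $0$. For a
club $E$ let $\pi_E(\alpha)=\max(E\cap(\alpha+1))$. If $\beta<\lambda$ is a limit
ordinal of cofinality less than $\theta$, fix $e_\beta:\theta\to\beta$ with
cofinal range. For all other $\beta$ let $e_\beta$ be constantly $0$. For
$s\in\theta^{<\omega}$ define
\[
x_E(\alpha,\emptyset)=\pi_E(\alpha),\qquad
x_E(\alpha,s^\frown j)=\pi_E\bigl(e_{x_E(\alpha,s)}(j)\bigr).
\]
Put $X_E(\alpha)=\{x_E(\alpha,s):s\in\theta^{<\omega}\}$. This is a subset of
$E\cap(\alpha+1)$.

\medskip\noindent\emph{Claim 1. For each stationary $T\subseteq S^*$ there is a
club $E$ such that, for every club $D$, some $\delta\in T\cap D$ has
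$X_E(\alpha)\subseteq D$ for all $\alpha\in A_\delta$.}

Suppose not, and let $\rho=\max(\kappa,\theta)^+<\lambda$. Build decreasing clubs
$E_\zeta$ for $\zeta<\rho$, with $E_{\zeta+1}$ contained in a club $D_\zeta$ that
refutes $E_\zeta$. Choose $\delta\in T\cap\bigcap_\zeta E_\zeta$.

For fixed $\beta$, the sequence $\pi_{E_\zeta}(\beta)$ is nonincreasing and so
eventually constant. By induction on the length of $s$, each sequence
$x_{E_\zeta}(\alpha,s)$ is eventually constant. There are fewer than $\rho$ pairs
$(\alpha,s)$ with $\alpha\in A_\delta$. Hence for some $\zeta$ we have
$X_{E_\zeta}(\alpha)=X_{E_{\zeta+1}}(\alpha)\subseteq D_\zeta$ for all
$\alpha\in A_\delta$. This contradicts the choice of $D_\zeta$.

\medskip\noindent\emph{Claim 2. If $\gamma\in E$, $\cf(\gamma)=\theta$ and
$\gamma\le\alpha$, then $X_E(\alpha)$ contains a limit ordinal $\beta\ge\gamma$ of
cofinality at least $\theta$.}

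Since $\pi_E(\alpha)\ge\gamma$, there is a least $\beta\ge\gamma$ in
$X_E(\alpha)$. It lies in $E$, so it is a limit ordinal. If $\cf(\beta)<\theta$,
then $\beta>\gamma$, and some $e_\beta(j)$ lies in $[\gamma,\beta)$. Then
$\pi_E(e_\beta(j))$ is a member of $X_E(\alpha)$ in the same interval, against the
minimality of $\beta$.

\medskip
Split $S'$ into stationary sets $T_\xi$ $(\xi<\lambda)$, and choose $E_\xi$ for
$T_\xi$ by Claim 1. Let $F_\xi$ be the set of ordinals above $\xi$ that are limits
of points of $E_\xi\cap S^\lambda_\theta$. Put $S_\xi=T_\xi\cap F_\xi$.

For $\delta\in S_\xi$, run through $A_\delta$ in increasing order. \emph{Select}
$\alpha$ if there are $\alpha^-\in A_\delta\cap\alpha$ and
$\beta\in X_{E_\xi}(\alpha)$ such that
\begin{itemize}
\item $\xi\le\alpha^-<\beta$ and $\cf(\beta)\ge\theta$, and
\item every previously selected ordinal is at most $\alpha^-$.
\end{itemize}
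Let $b(\alpha)$ be the least such $\beta$, and let $C_\delta$ be the range of $b$.

The selected ordinals are cofinal in $\delta$. Otherwise bound them, and $\xi$, by
some $\alpha^-\in A_\delta$. Choose $\gamma\in E_\xi\cap S^\lambda_\theta$ and
$\alpha\in A_\delta$ with $\alpha^-<\gamma\le\alpha$. By Claim 2, $\alpha$ is
selected, a contradiction. If $\alpha'<\alpha$ are both selected, then
$b(\alpha')\le\alpha'<b(\alpha)$. So $C_\delta$ is cofinal in $\delta$ and has
order type $\kappa$.

Suppose $\beta=b(\alpha)\in C_\delta$, with witness $\alpha^-$. Then
$C_\delta\cap\beta$ is determined by $\xi$ and $A_\delta\cap(\alpha^-+1)$. By Fact
\ref{approach} it is determined by $\xi$ and $\alpha^-$. Both are less than
$\beta$, so $\un C$ is thin.

Finally, given $\xi$ and a club $D$, apply the defining property of $E_\xi$ to
$\{0\}\cup(D\cap F_\xi)$. This gives $\delta\in S_\xi$ with
$C_\delta\subseteq D\setminus\{0\}$. Hence $S_\xi\notin\ID(\un C)$.
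\end{proof}

\section{Games and double chains}\label{s:game}

In this section $\kappa<\lambda$ is the least regular cardinal for which $\K$ is
not $(<\lambda,\kappa)$-smooth. By Lemma \ref{short}, all small chains of length
at most $\kappa$ are essentially continuous. We may therefore omit the continuity
clauses from the axioms of \cite{BS2}.

\begin{defn}
Let $j$ be a limit ordinal. A \emph{free diagram} of length $j$ in $Q$ consists of
chains $\langle N_i:i\le j\rangle$ and $\langle P_i:i<j\rangle$ and a model
$N\ge N_j$, such that $\ind{P_i}{N_i}{N}{Q}$ for all $i<j$. (In \cite{BS2} this is
a free augmented double chain.) A \emph{cap} for the diagram in $Q$ is a bound $L$
of $\un P$ with $\ind{L}{N_j}{N}{Q}$. An isomorphism of diagrams is a family of
isomorphisms between corresponding models that commute with the inclusions.
\end{defn}

\begin{axioms}\label{dc}
The following are assumed only where stated.
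\begin{description}
\item[$\mathrm{DC1}(\kappa)$.] Let $\un N,\un R$ be small chains of length
$\kappa$ with $\ind{N_j}{N_i}{R_i}{R_{j+1}}$ for all $i<j<\kappa$. Then every
canonical bound of $\un R$ is a canonical bound of $\un N$.
\item[$\mathrm{DC2}(<\kappa)$.] A free diagram of length less than $\kappa$ in a
small model has a cap in some small extension of that model.
\item[$\mathrm{DC3}(<\kappa)$.] Let $f$ be an isomorphism between free diagrams of
length less than $\kappa$ in small models $Q,Q'$. Suppose they have caps in $Q$
and $Q'$ respectively. Then there are embeddings $h,h'$ of $Q,Q'$ into one small
model with $h'f=h$ on each member of the first diagram.
\item[$\mathrm{Ch5}(\kappa)$.] A small chain of length $\kappa$ has the same
canonical bounds as each of its cofinal subchains.
\end{description}
\end{axioms}

We have stated DC2 and DC3 within the small models. DC2 must be read this way in
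the proof of \cite[7.5]{BS2} as well, since all moves of the game are small. Under
the $(<\lambda)$-L\"owenheim--Skolem property the requirement of smallness costs
nothing.

\begin{defn}
The game $G(\lambda,\kappa)$ has $\kappa$ rounds. In round $i$, Player I plays a
small bound $\tilde L_i$ of $\langle P_j:j<i\rangle$. Player II replies with a
small model $P_i$ and an embedding $h_i:\tilde L_i\to P_i$ that is the identity on
each earlier $P_j$. Put $L_i=h_i(\tilde L_i)$.

A chain $\un R$ of length $\kappa$ \emph{lies in the play} if $L_i\le R_i\le P_i$
for all $i$. Player I \emph{wins} if $\un P$ has two incompatible bounds. He
\emph{wins strongly} if $\un P$ has a small bound that is not canonical for any
chain lying in the play.
\end{defn}

All chains lying in a play have the same bounds. A strong win is a win, because
$\un P$ lies in the play and has a canonical bound.

The next lemma is the construction of \cite[7.5]{BS2}, with the information we
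need recorded in its conclusion.

\begin{lemm}\label{carry}
Assume $\mathrm{DC2}(<\kappa)$. Let $\un N$ be a small chain of length $\kappa$
with a small bound $N$. Player I has a strategy such that, for every play
following it, there are a small bound $B$ of $\un P$ and an embedding $e:N\to B$
with
\[
e(N_i)\le L_i\quad\text{and}\quad\ind{P_i}{e(N_i)}{e(N)}{B}\qquad(i<\kappa).
\]
\end{lemm}

\begin{proof}
Player I keeps a chain of small models $Q_i\ge N$ and an increasing sequence of
embeddings $g_i:P_i\to Q_i$ such that
\begin{equation}\label{inv}
\ind{g_i(P_i)}{N_i}{N}{Q_i}.
\end{equation}
In round $i$ he first finds a small $Q_i^-$ extending $N$ and all earlier $Q_j$,
and a model $L_i^*$ extending all earlier $g_j(P_j)$, such that
\begin{equation}\label{pre}
\ind{L_i^*}{N_i}{N}{Q_i^-}.
\end{equation}
\begin{itemize}
\item If $i=0$, take $L_0^*=N_0$ and $Q_0^-=N$. Existence and monotonicity give
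\eqref{pre}.
\item If $i=j+1$, take $Q_i^-=Q_j$, and let $L_i^*\le Q_j$ be prime over
$g_j(P_j)\cup N_i$. Base extension gives \eqref{pre}.
\item If $i$ is a limit, take a small bound of $\langle Q_j:j<i\rangle$ by Lemma
\ref{short}. Inside it, $\langle N_j:j\le i\rangle$,
$\langle g_j(P_j):j<i\rangle$ and $N$ form a free diagram. DC2 gives a cap $L_i^*$
in a small extension $Q_i^-$.
\end{itemize}
He plays a copy $\tilde L_i$ of $L_i^*$, chosen so that there is an isomorphism
$k_i:\tilde L_i\to L_i^*$ extending every earlier $g_j$.

Suppose Player II replies with $(P_i,h_i)$. By existence there are a small
$Q_i\ge Q_i^-$ and an embedding $g_i:P_i\to Q_i$ with
\[
g_ih_i=k_i\quad\text{and}\quad\ind{g_i(P_i)}{L_i^*}{Q_i^-}{Q_i}.
\]
Then $g_i$ extends the earlier $g_j$. Transitivity and \eqref{pre} give
\eqref{inv}.

At the end, let $Q$ be a small bound of $\langle Q_i:i<\kappa\rangle$. Choose a
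copy $B$ of $Q$ with an isomorphism $g:B\to Q$ extending all the $g_i$. Put
$e=g^{-1}|N$. Since $g(L_i)=L_i^*\ge N_i$, the conclusion follows from
\eqref{inv} and monotonicity.
\end{proof}

By the choice of $\kappa$ there is a small chain $\un N$ of length $\kappa$ with
incompatible bounds $N^0,N^1$. It is not eventually constant, so we may take it to
be strictly increasing. By \ref{inacc} we may take $N^0,N^1$ small. At least one
of them is not canonical; call it $N$. Fix these objects.

\begin{lemm}\label{strong}
Assume $\mathrm{DC1}(\kappa)$.
\begin{enumerate}
\item Let $e:N\to M$ be an embedding, and let $\un R$ be a small chain of length
$\kappa$ with $\ind{R_i}{e(N_i)}{e(N)}{M}$ for all $i$. Then $M$ is not a
canonical bound of $\un R$.
\item If $\mathrm{DC2}(<\kappa)$ also holds, the strategy of Lemma \ref{carry} for
$(\un N,N)$ wins strongly, with the bound $B$ given there.
\end{enumerate}
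\end{lemm}

\begin{proof}
(1) For $i<j$, monotonicity gives $\ind{e(N_j)}{e(N_i)}{R_i}{R_{j+1}}$. If $M$
were canonical for $\un R$, then by DC1 it would be canonical for
$\langle e(N_i):i<\kappa\rangle$. So would its submodel $e(N)$. This contradicts
the choice of $N$.

(2) If $\un R$ lies in the play, then $e(N_i)\le L_i\le R_i\le P_i$. By
monotonicity, $\ind{R_i}{e(N_i)}{e(N)}{B}$. Now apply (1).
\end{proof}

Without DC1 we do not know which bound of $\un N$ is induced by the canonical
bound of a play. We therefore transport both $N^0$ and $N^1$.

\begin{lemm}\label{two}
Assume $\mathrm{DC2}(<\kappa)$ and $\mathrm{DC3}(<\kappa)$. Then Player I has a
winning strategy in $G(\lambda,\kappa)$. Under $\mathrm{Ch5}(\kappa)$ it wins
strongly.
\end{lemm}

\begin{proof}
Run the construction of Lemma \ref{carry} for $N^0$ and $N^1$ together, marking
the auxiliary objects by a superscript $\ell=0,1$. In round $i$ we find models
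$L_i^{*0},L_i^{*1}$ satisfying \eqref{pre}, and also an isomorphism
$u_i:L_i^{*0}\to L_i^{*1}$ such that
\begin{equation}\label{match}
u_i|N_i=\mathrm{id},\qquad u_ig_j^0=g_j^1\quad(j<i).
\end{equation}
Player I can then make one move $\tilde L_i$ for both constructions, taking
$k_i^1=u_ik_i^0$. After the reply, $g_i^1(g_i^0)^{-1}$ extends $u_i$, so it is the
identity on $N_i$. Let $u_0$ be the identity.

\emph{Successor rounds.} Let $i=j+1$. The triples $(N_j,g_j^\ell(P_j),N_i)$ are
free in $Q_j^\ell$. They are isomorphic by $g_j^1(g_j^0)^{-1}$ and the identity on
$N_i$. Choose $L_i^{*0}\le Q_j^0$ prime over the first triple. The isomorphism
extends to an embedding $u_i:L_i^{*0}\to Q_j^1$. Its image $L_i^{*1}$ is prime
over the second triple. Base extension gives \eqref{pre} on both sides.

\emph{Limit rounds.} As before, DC2 gives caps $H^\ell$ in small bounds $Z^\ell$
of $\langle Q_j^\ell:j<i\rangle$. Thus $\ind{H^\ell}{N_i}{N^\ell}{Z^\ell}$.
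Consider the shorter diagrams
\[
\bigl(\langle N_j:j\le i\rangle,\ \langle g_j^\ell(P_j):j<i\rangle,\ N_i\bigr),
\]
in which $N_i$ takes the place of $N^\ell$. By monotonicity each is free in
$H^\ell$ and has $H^\ell$ itself as a cap. They are isomorphic by the identity on
$N_i$ and the maps $g_j^1(g_j^0)^{-1}$. DC3 gives a small $H$ and embeddings
$v^\ell:H^\ell\to H$ that agree on $N_i$ and satisfy $v^0g_j^0=v^1g_j^1$ for
$j<i$.

By existence, choose a small $Q_i^{-\ell}\ge Z^\ell$ and an embedding
$w^\ell:H\to Q_i^{-\ell}$ with
\[
w^\ell v^\ell=\mathrm{id}\quad\text{and}\quad
\ind{w^\ell(H)}{H^\ell}{Z^\ell}{Q_i^{-\ell}}.
\]
Put $L_i^{*\ell}=w^\ell(H)$ and $u_i=w^1(w^0)^{-1}$. Transitivity gives
\eqref{pre}, and the choice of the $v^\ell$ gives \eqref{match}.

At the end we have small bounds $B^0,B^1$ of $\un P$ and embeddings
$e^\ell:N^\ell\to B^\ell$. On $N_i$, the maps $e^0$ and $e^1$ are the same map
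into $P_i$. Any amalgam of $B^0$ and $B^1$ over $\un P$ would therefore amalgamate
$N^0$ and $N^1$ over $\un N$. So $B^0$ and $B^1$ are incompatible.

Now assume Ch5 and let $\un R$ lie in the play. Both $\un R$ and $\un P$ are
cofinal in the chain $R_0,P_0,R_1,P_1,\dots$, which has length $\kappa$. So they
have the same canonical bounds. One of $B^0,B^1$ is not canonical for $\un P$, and
it witnesses a strong win.
\end{proof}

\begin{remark}
Question 1 of \cite{BS2} asks whether DC2, DC3 and nonsmoothness give Player I a
winning strategy in Game 1 of that paper. For $\lambda$ and $\kappa$ as in this
section, the answer is yes. In Game 1, Player I must play proper extensions, must
play canonically prime models at limit rounds, and wins if the play has a
noncanonical bound.

The successor moves above are proper, since $N_{i+1}\cap g_i(P_i)=N_i$ and $\un N$
is strictly increasing. At a limit round he plays a canonically prime
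$D\le\tilde L_i$, which exists by smoothness below $\kappa$. He amalgamates the
reply with $\tilde L_i$ over $D$, and treats the result as Player II's move in
$G(\lambda,\kappa)$. The two plays have a common cofinal subchain. Hence the play
of Game 1 has incompatible bounds, and one of them is not canonical.
\end{remark}

\section{Coding stationary sets}\label{s:code}

A square sequence allows at most one play to pass through each ordinal. With a
thin ladder system many plays may pass through an ordinal, but they reach it in
fewer than $\lambda$ positions. We make all the corresponding moves at once. The
technical statement comes first.

\begin{thm}\label{tech}
Let $\kappa<\lambda$ be the least regular cardinal for which $\K$ is not
$(<\lambda,\kappa)$-smooth. Suppose $\K$ is $(<\lambda,<\lambda)$-bounded and
$(<\lambda,\lambda)$-closed. Let $\un C$ be a thin ladder system on an unbounded
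$S\subseteq S^\lambda_\kappa$, whose ladders consist of limit ordinals. Assume one
of the following.
\begin{enumerate}
\item[(i)] Player I has a strongly winning strategy in $G(\lambda,\kappa)$.
\item[(ii)] Player I has a winning strategy, and there is a regular
$\theta>\kappa$ such that all ladder points have cofinality at least $\theta$ and
$\K$ is $(<\lambda,\sigma)$-closed for all regular $\sigma\in[\theta,\lambda]$.
\end{enumerate}
Then there are models $M^W$ $(W\subseteq S)$ of power $\lambda$ such that
$M^W\cong M^V$ implies $W\mathbin{\triangle}V\in\ID(\un C)$.
\end{thm}

\begin{proof}
Fix the strategy, and let $c_\delta:\kappa\to C_\delta$ be the increasing
enumeration. We write $2i$ for the ordinal product $2\cdot i$. A \emph{history at
$\alpha$} is a sequence $t=c_\delta|(2i+1)$ whose last term $t(2i)$ is $\alpha$.
By thinness there are fewer than $\lambda$ histories at each $\alpha$.

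Fix $W$. We build a chain $\langle M_\alpha:\alpha<\lambda\rangle$ of small
models. At stage $\alpha+1$ we also define, for each history $t$ at $\alpha$, a
model $\tilde L^t$ and an embedding $h^t:\tilde L^t\to M_{\alpha+1}$. We require
that, for every $\delta\in S$, the moves
\begin{equation}\label{play}
\tilde L_i=\tilde L^{c_\delta|(2i+1)},\qquad
P_i=M_{c_\delta(2i+2)},\qquad h_i=h^{c_\delta|(2i+1)}
\end{equation}
form, as far as they are defined, a play following the strategy. In this
\emph{play along $C_\delta$} we have $L_i\le M_{c_\delta(2i)+1}$. The odd points
of the ladder are reserved for the \emph{test chain}
\[
\un T_\delta=\langle M_{c_\delta(2i+1)}:i<\kappa\rangle .
\]
Let $M_0$ be Player I's opening move.

\begin{description}
\item[Case I. Stage $\alpha+1$.]
Let $t$ be a history at $\alpha$ of length $2i+1$. If $i=0$, let
$\tilde L^t=M_0$ and let $h^t$ be the inclusion. Suppose $i>0$. For $j<i$ we have
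$2j+2\le 2i$, so round $j$ of \eqref{play} is already defined and depends only on
$t$. Let $\tilde L^t$ be the strategy's next move. Both $\tilde L^t$ and
$M_\alpha$ bound $\langle M_{t(2j+2)}:j<i\rangle$. Lemma \ref{short}(2) gives a
small $M_{\alpha+1}\ge M_\alpha$ and embeddings $h^t$ over these chains, for all
such $t$ at once.

\item[Case II. $\alpha\notin S$ is a limit.]
Let $M_\alpha$ be a small bound of $\un M|\alpha$. Under (ii), if
$\cf(\alpha)\ge\theta$, take the union.

\item[Case III. $\delta\in S\setminus W$.]
Let $M_\delta$ be a small canonical bound of $\un T_\delta$.

\item[Case IV. $\delta\in W$.]
The play along $C_\delta$ is complete and is cofinal in $\un M|\delta$. Under (i),
let $M_\delta$ witness the strong win. Under (ii), the chain $\un M|\delta$ has
incompatible bounds; let $M_\delta$ be a small bound that is not canonical for
$\un T_\delta$.
\end{description}

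Write $M_\alpha^W$ and $\un T_\delta^W$ for the objects so constructed, and put
$M^W=\bigcup_\alpha M_\alpha^W$. By closure, $M^W$ is a model and
$M_\alpha^W\le M^W$. For each $\delta\in S$ the chain below $\delta$ has
incompatible bounds, so it is not eventually constant. Since $S$ is unbounded,
$|M^W|=\lambda$.

Suppose $f:M^W\to M^V$ is an isomorphism. Let $E$ be the club of limit ordinals
$\gamma<\lambda$ such that for each $\alpha<\gamma$ there is $\beta<\gamma$ with
\[
f(M_\alpha^W)\subseteq M_\beta^V\quad\text{and}\quad
f^{-1}(M_\alpha^V)\subseteq M_\beta^W .
\]
We show that no $\delta\in W\mathbin{\triangle}V$ has $C_\delta\subseteq E$. By
symmetry, suppose that $\delta\in W\setminus V$ does. Put
\[
R_i=f^{-1}\bigl(M^V_{c_\delta(2i+1)}\bigr).
\]
By Case III, $M^V$ is a canonical bound of $\un T_\delta^V$. So $M^W$ is a
canonical bound of $\un R$.

Since $c_\delta(2i+1)$ and $c_\delta(2i+2)$ belong to $E$, the play along
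$C_\delta$ in $M^W$ satisfies
\[
L_i\subseteq M^W_{c_\delta(2i)+1}\subseteq R_i\subseteq M^W_{c_\delta(2i+2)}=P_i .
\]
All these are submodels of $M^W$, so the inclusions are instances of $\le$. Thus
$\un R$ lies in the play. In particular $M^W_\delta$ bounds $\un R$, and it is a
canonical bound because $M_\delta^W\le M^W$. Under (i) this contradicts Case IV.

Under (ii), each $\gamma\in C_\delta$ has cofinality at least $\theta>\kappa$, so
$\gamma\notin S$. Hence $M_\gamma^W$ and $M_\gamma^V$ are the unions of their
predecessors. As $\gamma\in E$, the map $f$ sends the first onto the second. So
$\un R=\un T_\delta^W$, and again Case IV is contradicted.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\un C$ and the $S_\xi$ from Lemma \ref{ladders}, with $\theta=\omega$ in
cases (a) and (b). In case (a), Lemma \ref{strong} gives hypothesis (i) of Theorem
\ref{tech}. Lemma \ref{two} gives (i) in case (b) and (ii) in case (c).

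For $X\subseteq\lambda$ let $W(X)=\bigcup_{\xi\in X}S_\xi$. If $X\ne Y$, then
$W(X)\mathbin{\triangle}W(Y)$ contains some $S_\xi$, so it is not in $\ID(\un C)$.
Hence the models $M^{W(X)}$ are pairwise nonisomorphic.
\end{proof}

\begin{defn}
Independence has \emph{local character at $\lambda$} if, whenever $M\le M'$ have
power $\lambda$ and $A\le M'$ is small, there are $A'\ge A$ and a small $A_0$ with
$\ind{A'}{A_0}{M}{M'}$.
\end{defn}

\begin{thm}[ZFC]
In case (a) of the Main Theorem, suppose independence has local character at
$\lambda$. Then there are $2^\lambda$ models of power $\lambda$, none of which
embeds into another.
\end{thm}

\begin{proof}
Use the models above, taking the bound $B$ of Lemma \ref{carry} in Case IV. We
show that if $M^W$ embeds into $M^V$, then $W\setminus V\in\ID(\un C)$. It then
suffices to let $X$ range over $2^\lambda$ subsets of $\lambda$, none contained in
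another.

We may assume $M^W\le M^V$. For each $\alpha$ choose $A'_\alpha\ge M_\alpha^V$ and
a small $A_\alpha$ with $\ind{A'_\alpha}{A_\alpha}{M^W}{M^V}$. Let $E$ be the club
of limit $\gamma$ such that for each $\alpha<\gamma$ there is $\beta<\gamma$ with
$M_\alpha^W\subseteq M_\beta^V$ and $A_\alpha\subseteq M_\beta^W$.

Suppose $\delta\in W\setminus V$ and $C_\delta\subseteq E$. Consider the play
along $C_\delta$ in $M^W$, with its embedding $e:N\to M_\delta^W$. Fix $i<\kappa$
and let $\gamma=c_\delta(2i+1)$. Then $e(N_i)\le L_i\le M_\gamma^V$, and so
\[
e(N_i)\subseteq A'_\gamma\cap M^W=A_\gamma\subseteq M^W_{c_\delta(2i+2)}=P_i .
\]
Monotonicity gives $\ind{A_\gamma}{e(N_i)}{e(N)}{M^W}$. Transitivity gives
$\ind{A'_\gamma}{e(N_i)}{e(N)}{M^V}$, and hence
$\ind{M_\gamma^V}{e(N_i)}{e(N)}{M^V}$. By Lemma \ref{strong}(1), $M^V$ is not
canonical for $\un T_\delta^V$. This contradicts Case III.
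\end{proof}

\section{The role of boundedness}\label{s:sharp}

Say that $S'\subseteq\lambda$ is \emph{avoided} if there are clubs
$D_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, such that every
accumulation point $\beta<\alpha$ of $D_\alpha$ satisfies $\beta\notin S'$ and
$D_\beta=D_\alpha\cap\beta$. As in \cite{BS2}, such a sequence can stand in for
boundedness.

\begin{thm}
Suppose every stationary subset of $S^\lambda_\kappa$ has a stationary subset that
is avoided. Then cases (a) and (b) of the Main Theorem hold without the assumption
that $\K$ is $(<\lambda,<\lambda)$-bounded.
\end{thm}

\begin{proof}
Apply Lemma \ref{ladders} to an avoided stationary $S'\subseteq S^*$. Boundedness
was used only in Case II. There we now take $M_\alpha$ to be a small canonical
bound of $\un M|D_\alpha$. This chain is essentially continuous: at each
accumulation point $\beta<\alpha$ of $D_\alpha$, Case II made $M_\beta$ canonical
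for $\un M|D_\beta=\un M|(D_\alpha\cap\beta)$.
\end{proof}

Under $V=L$ the hypothesis holds at every regular $\lambda>\kappa$ that is not
weakly compact \cite{Je,BL}. So for regular $\lambda$ we recover \cite[8.11]{BS2},
with no closure assumption below $\lambda$. The Main Theorem applies at weakly
compact cardinals too. The next example shows that there it really needs
boundedness. The algebra in it is classical; see \cite{EM}.

\begin{example}
Let $\K$ be the class of free abelian groups, and let $\le$ mean `is a direct
summand of'. For $M_0\le M_1,M_2\le M_3$, put $\ind{M_1}{M_0}{M_2}{M_3}$ when
$M_1\cap M_2=M_0$ and $M_1+M_2\le M_3$. The amalgam $M_1+M_2$ is then the pushout
over $M_0$, and it is the only prime model over $M_1\cup M_2$ in $M_3$. The axioms
for free amalgams follow by splitting off complements.

Declare the union of a chain to be canonically prime over it when, at each limit
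index $j$, the union of the earlier members is a summand of $M_j$. A bound of such
a chain is canonical exactly when the union is a summand of it. The class is
adequate and has the L\"owenheim--Skolem property in every infinite cardinal.

Smoothness fails at $\omega$. Let $N$ be free on $x_0,x_1,\dots$, and let $N_n$ be
generated by the elements $x_k-2x_{k+1}$ for $k<n$. Each $N_n$ is a summand of
$N$. Their union is not, since the quotient is $\mathbb Z[1/2]$.

$\mathrm{DC1}(\omega)$ holds. If $\un N,\un R$ satisfy its hypothesis, the maps
$R_n/N_n\to R_{n+1}/N_{n+1}$ are split injections of free groups. So
$\bigcup R_n/\bigcup N_n$ is free, and $\bigcup N_n$ is a summand of
$\bigcup R_n$.

Now let $\lambda$ be weakly compact. An abelian group of power $\lambda$ is then
free if all its subgroups of smaller power are free \cite[Chapter IV]{EM}. Apply
this to the union $M$ of a $\lambda$-chain of small models, and to each quotient
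$M/M_\alpha$. We find that $\K$ is $(<\lambda,\lambda)$-closed. Thus all the
hypotheses of case (a) hold except boundedness. Yet $\K$ has only one model of
power $\lambda$.
\end{example}

\section{Homogeneous-universal models}\label{s:hom}

A model $M$ of power $\lambda$ is \emph{homogeneous-universal} if every small
model embeds into it and, for small $A\le B$, every embedding of $A$ into $M$
extends to $B$. That smoothness makes such a model unique is shown in
\cite[Section 9]{BS2}. We obtain a strong converse.

\begin{thm}
Let $\lambda=\lambda^{<\lambda}>|\tau|$ be weakly inaccessible or the successor of
a singular cardinal. Suppose that $\K$
\begin{enumerate}
\item has joint embedding and the $(<\lambda)$-L\"owenheim--Skolem property;
\item is $(<\lambda,<\lambda)$-bounded and $(<\lambda,\lambda)$-closed;
\item satisfies DC1 and DC2 of \ref{dc} for essentially continuous small chains.
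\end{enumerate}
If $\K$ is smooth below $\lambda$, it has at most one homogeneous-universal model
of power $\lambda$. Otherwise it has $2^\lambda$ of them.
\end{thm}

\begin{proof}
Suppose $\K$ is smooth below $\lambda$, and let $M,M'$ be homogeneous-universal.
Build increasing isomorphisms $f_i:A_i\to A_i'$ between small submodels by the
usual back and forth. At a limit $j$, choose small bounds $A\le M$ and $A'\le M'$
of the two chains. By smoothness, $\bigcup_{i<j}f_i$ extends to an embedding of
$A$ into a small extension of $A'$. That extension embeds into $M'$ over $A'$, so
the construction continues. Hence $M\cong M'$.

Otherwise let $\kappa<\lambda$ be the least regular cardinal at which smoothness
fails. By the choice of $\lambda$ we have $\kappa^+<\lambda$, so case (a) applies.
The proof of Theorem \ref{tech} is unaffected if $M_{\alpha+1}$ is replaced by a
small extension. Each $M_\beta$ has at most $\lambda$ small extensions up to
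isomorphism over $M_\beta$. By bookkeeping and amalgamation we can embed each of
them, over $M_\beta$, into some later $M_{\alpha+1}$.

Let $A\le B$ be small with $A\le M^W$. Then $A\le M_\beta$ for some $\beta$. A
small amalgam of $B$ and $M_\beta$ over $A$ embeds into $M^W$ over $M_\beta$. This
proves homogeneity, and joint embedding gives universality in the same way. So all
the $M^W$ are homogeneous-universal.
\end{proof}

\section{Problems}\label{s:prob}

Unlike the theorem of \cite{BS3}, ours uses canonically prime models. When
$\kappa=\omega$, Lemma \ref{two} produces incompatible bounds with none of (a),
(b), (c). Those hypotheses are needed only to tell the resulting models apart.

\begin{quest}
For $\kappa=\omega$, does the Main Theorem hold in ZFC with none of (a), (b), (c)?
Does it hold without canonically prime models?
\end{quest}

\begin{quest}
For uncountable $\kappa$, can $\mathrm{DC2}(<\kappa)$ be omitted from case (a)?
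\end{quest}

\begin{quest}
Is there a version of case (a) for $\lambda=\kappa^+$, or for singular $\lambda$?
\end{quest}

\begin{thebibliography}{9}
\bibitem{BS1} J. T. Baldwin and S. Shelah, The primal framework I, \emph{Ann. Pure
Appl. Logic} 46 (1990), 235--264; arXiv:math/9201241.
\bibitem{BS2} J. T. Baldwin and S. Shelah, The primal framework II: smoothness,
\emph{Ann. Pure Appl. Logic} 55 (1991), 1--34. Numbering follows
arXiv:math/9201246.
\bibitem{BS3} J. T. Baldwin and S. Shelah, Abstract classes with few models have
`homogeneous-universal' models, \emph{J. Symbolic Logic} 60 (1995), 246--265;
arXiv:math/9502231.
\bibitem{BL} A. Beller and A. Litman, A strengthening of Jensen's $\Box$
principles, \emph{J. Symbolic Logic} 45 (1980), 251--264.
\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules:
Set-theoretic Methods}, revised edition, North-Holland, 2002.
\bibitem{Je} R. B. Jensen, The fine structure of the constructible hierarchy,
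\emph{Ann. Math. Logic} 4 (1972), 229--308.
\bibitem{Sh300} S. Shelah, Universal classes, in \emph{Classification Theory
(Chicago, 1985)}, Lecture Notes in Math. 1292, Springer, 1987, 264--418. Revised
in \emph{Classification Theory for Abstract Elementary Classes}, vol. 2, College
Publications, 2009.
\bibitem{Sh420} S. Shelah, Advances in cardinal arithmetic, in \emph{Finite and
Infinite Combinatorics in Sets and Logic}, Kluwer, 1993, 355--383;
arXiv:0708.1979.
\bibitem{Shg} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.
\end{thebibliography}
\end{document}
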